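# Optical Lattices: Threshold for the Coherent Expansion of a Wave Packet

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

This paper treats a repulsive Bose–Einstein condensate released from a harmonic trap into a deep one-dimensional optical lattice. Its dynamics is governed by the discrete nonlinear Schrödinger (DNLS) equation. We ask for which values of the nonlinearity $\Lambda$ a broad cloud spreads out with a smooth phase.

The standard answer is the variational one of Smerzi and Trombettoni [1,2]. A packet with quasi-momentum $p_0$ and $\cos p_0>0$ is predicted to spread when its energy is negative, and to be self-trapped when it is positive. For a Thomas–Fermi profile of half-width $\sigma$ this gives $\Lambda_c=\frac{10}{3}\sigma\cos p_0$. Hennig, Neff and Fleischmann [3] found large deviations from the variational picture for narrow Gaussians and proposed a refined estimate. For broad packets with $\cos p_0>0$ it reduces to the variational one. Neither estimate is a controlled consequence of the DNLS equation. Both rest on the total energy, whereas the experiment [4] points to a local mechanism. In Section 2 we introduce a local description and state our results.

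The hydrodynamic equations of the lattice were derived by Hays, Levermore and Miller [5]. They observed that the Riemann invariants single out data which avoid the modulational instability. Mohapatra et al. [6] applied these invariants to a density step facing the vacuum, and confirmed the resulting threshold numerically. The constant $0.359$ found below is, in other units, the one that appears there. A bound on the invariants, however, does not exclude wave breaking, which is the usual fate of non-monotone data [7]. In free space a parabolic cloud escapes it by expanding self-similarly [8], but the lattice destroys this symmetry. In Section 3 we prove that the cloud expands smoothly for all times if and only if its peak density does not exceed an explicit value. This holds for every degree of nonlinearity produced by the transverse confinement. We also find the critical exponent of the breakdown time.

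The hydrodynamic equations are themselves only formal. The rigorous continuum limits of the DNLS equation known to us (see [9] and references therein) concern vanishing amplitudes. Here the density and the phase differences are of order one, the cloud has a vacuum edge, and near the edge the flow violates the Landau criterion. In Section 4 we prove that the solution of the cubic DNLS equation starting from the exact trap ground state nevertheless follows the hydrodynamic flow. The proof uses the Painlevé boundary layer known for static condensates [10,11], and a lattice version of the relative energy method [12,13].

For a broad cloud released at rest, coherent expansion is thus established up to
$$\Lambda_*\simeq0.4785\,\sigma ,$$
about one seventh of the variational value, and this constant is sharp. We do not determine the dynamics after the breakdown. In particular, we do not claim that the cloud stays trapped forever when $\Lambda>\Lambda_*$.

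## 2 Hydrodynamic Equations for the Dynamics

We take the generalized DNLS equation of [1], without external potential or density-dependent hopping. In units of twice the tunneling energy it is
$$i\frac{d\psi_j}{d\tau}=-\frac12(\psi_{j-1}+\psi_{j+1})+\Lambda|\psi_j|^\alpha\psi_j,\qquad \sum_j|\psi_j|^2=1. \tag{1}$$
Here $\Lambda>0$ and $0<\alpha\le2$, which includes the values $\alpha=4/(2+\mathcal D)$ of [1]. We put $\nu=\alpha/2$ and $n=4/\alpha\geq2$.

For a packet of half-width $\sigma=1/\epsilon$, let $x=\epsilon j$ and $t=\epsilon\tau$. Let $\mu=\Lambda|\psi|^\alpha$ be the local chemical potential and $k$ the phase difference between adjacent sites. As $\epsilon\to0$, Eq. (1) formally becomes [5]
$$\mu_t+\sin k\,\mu_x+\nu\mu\cos k\,k_x=0,\qquad k_t+\sin k\,k_x+\mu_x=0 . \tag{2}$$
The density is proportional to $\rho=\mu^{1/\nu}$. In the modulationally stable range $|k|<\pi/2$ we define
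$$c=\sqrt{\nu\mu\cos k},\qquad z=2\sqrt{\mu/\nu},\qquad G(k)=\int_0^k\!\sqrt{\cos k'}\,dk',\qquad \beta(k)=\frac{\sin k}{2\cos^{3/2}k},$$
and $D=\partial_t+\sin k\,\partial_x$, $D_\pm=D\pm c\,\partial_x$. The Riemann invariants $r=G+z$ and $s=G-z$ satisfy
$$D_+r=0,\qquad D_-s=0. \tag{3}$$
We write $G_*=G(\pi/2)=\sqrt{2/\pi}\,\Gamma(3/4)^2\simeq1.198$.

The initial state is the Thomas–Fermi profile
$$\mu=\mu_0(1-x^2),\qquad k=p_0,\qquad |x|\le1, \tag{4}$$
and $z_0$ denotes its peak value of $z$. A *regular flow* is a solution of (2) which is smooth up to the boundary of a region $X_-(t)\le x\le X_+(t)$ and has $|k|<\pi/2$. We also require $\mu>0$ inside, and $\mu=0$, $\mu_x\ne0$ at the two edges. The edges then move with the local velocity $\sin k$.

### 2.1 Critical Nonlinearity

By reflection we may assume $0\le p_0<\pi/2$. Define
$$\mu_*=\frac{\alpha}{8}\left(\int_{p_0}^{\pi/2}\sqrt{\cos k}\,dk\right)^2,\qquad \Delta=z_0+G(p_0)-G_* , \tag{5}$$
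so that $\Delta$ has the sign of $\mu_0-\mu_*$.

**Result 1.** *The data (4) determine a unique regular flow on a maximal interval $0\le t<T_b$.*

*(a) If $\mu_0\le\mu_*$, then $T_b=\infty$ and $\max_x\rho\le Ct^{-1/(1+\nu)}$. The edge velocities tend to $\sin k_\pm$, where $G(k_\pm)=G(p_0)\pm z_0$.*

*(b) If $\mu_0>\mu_*$, then $T_b\le T_*<\infty$, with $T_*$ given by Eq. (14). As $\mu_0\downarrow\mu_*$, the ratio $T_b/T_*$ stays bounded away from zero, and*
$$T_*\sim C(\mu_0-\mu_*)^{-\gamma},\qquad \gamma=\frac2\alpha+\frac16 .$$

*(c) If $\alpha=2$ and $\mu_0-\mu_*$ is positive and small enough, then $T_b=T_*$, and $k\to\pi/2$ at the right edge as $t\to T_*$.*

For the lattice we take $\alpha=2$, $p_0=0$ and $u=\sqrt\Lambda\,\psi$, so that
$$i\epsilon\,\dot u_j=-\frac12(u_{j-1}+u_{j+1})+|u_j|^2u_j . \tag{6}$$
The dot denotes $d/dt$. We write $\nabla u_j=u_{j+1}-u_j$ and $\nabla^2u_j=u_{j+1}-2u_j+u_{j-1}$. The initial state is the ground state in the trap, that is, the nonnegative minimizer of
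$$\mathcal H(u)=\sum_j\Big[\frac12|\nabla u_j|^2+\mu_0(\epsilon^2j^2-1)|u_j|^2+\frac12|u_j|^4\Big]. \tag{7}$$

**Result 2.** *Let $\mu_0>0$ and $T<T_b$. For all small $\epsilon$, all $j\in\mathbb Z$ and $0\le t\le T$,*
$$\big||u_j|^2-\mu\big|+\big|u_j^*u_{j+1}-\mu e^{ik}\big|\le C\epsilon^{2/3}. \tag{8}$$
*Here $\mu,k$ are the values of the regular flow at $(\epsilon j,t)$, with $\mu=0$ outside the cloud, and $C$ depends only on $\mu_0$ and $T$.*

For this state $\Lambda=\sum|u_j|^2\sim\frac43\mu_0\sigma$ and $\mu_*=G_*^2/4\simeq0.359$. Hence $\Lambda_*=G_*^2\sigma/3$. The energy per particle is $\frac25\mu_0-1$ to leading order, so the variational criterion would give $\mu_0=5/2$.

## 3 Wave-Packet Expansion

In this Section we prove Result 1. Where $\mu>0$ and $|k|<\pi/2$, the system (3) is strictly hyperbolic. Smooth solutions therefore exist locally and are unique in domains of determinacy. They can be continued as long as the state stays in a compact part of this region and the first derivatives stay bounded [14].

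Local uniqueness also holds at an edge. Label the fluid particles by their position $a$ at a time when two regular flows agree, with density $\rho_0(a)$. The trajectories $x(a,t)$ obey
$$\rho_0\,\partial_t\arcsin x_t=-\frac{\nu}{1+\nu}\,\partial_a(\rho_0/x_a)^{1+\nu}.$$
The difference $w$ of two solutions satisfies $\rho_0(a_1w_t)_t=(\rho_0^{1+\nu}a_2w_a)_a$, with smooth positive $a_1,a_2$. The flux of the energy density $\rho_0a_1w_t^2+\rho_0^{1+\nu}a_2w_a^2$ vanishes at the edge, and is everywhere bounded by a constant times that density. Gronwall's inequality on a shrinking interval adjacent to the edge gives $w=0$.

Let $\mathcal C_\pm$ be the characteristics $dx/dt=\sin k\pm c$ issuing from the origin. They divide the cloud into two outer regions and a core.

### 3.1 Outer Regions

We construct the right outer region, allowing $p_0$ of either sign. The left one then follows from the reflection $(x,k,p_0)\to(-x,-k,-p_0)$. Put $r_0=G(p_0)+z_0$.

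With $x$ and $t$ regarded as functions of $\mu$ and $k$, Eqs. (2) become
$$x_k=\sin k\;t_k-c^2t_\mu,\qquad x_\mu=\sin k\;t_\mu-t_k. \tag{9}$$
Their compatibility condition and the data (4) are
$$t_{kk}=\cos k\Big(t_{zz}+\frac{n+1}{z}t_z\Big),\qquad t|_{k=p_0}=0,\qquad t_k|_{k=p_0}=\frac{1}{2\mu_0\sqrt{1-z^2/z_0^2}} . \tag{10}$$

We separate variables. The series
$$I(\zeta)=\sum_{l\ge0}\frac{(\zeta/2)^{2l}}{l!\,(n/2+1)_l}\le e^\zeta$$
solves $I''+(n+1)I'/\zeta=I$, where $(a)_l$ is the rising factorial. Let $S_\lambda(k)$ solve
$$S''_\lambda=\lambda^2\cos k\;S_\lambda,\qquad S_\lambda(p_0)=0,\quad S'_\lambda(p_0)=1.$$
Finally, let $\varpi(\lambda)$ be the probability density on $\lambda>0$ proportional to $\lambda^{(n+1)/2}K_{(n+1)/2}(\lambda z_0)$, with $K$ the Macdonald function. It behaves as $\lambda^{n/2}e^{-\lambda z_0}$ at infinity. The Mellin transform of $K$ gives
$$\int(\lambda z_0/2)^{2l}\,\varpi\,d\lambda=(1/2)_l\,(n/2+1)_l,$$
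and hence $\int I(\lambda z)\,\varpi\,d\lambda=(1-z^2/z_0^2)^{-1/2}$. A solution of (10) is therefore
$$t(z,k)=\frac1{2\mu_0}\int_0^\infty I(\lambda z)\,S_\lambda(k)\,\varpi(\lambda)\,d\lambda . \tag{11}$$

We need the classical large-$\lambda$ asymptotics [15]. Locally uniformly for $p_0\le k<\pi/2$, both $S_\lambda$ and $S_\lambda'$ are $O(e^{\lambda[G(k)-G(p_0)]})$. For fixed $k>p_0$ in this range, $\lambda S_\lambda$ is asymptotic to a positive multiple of the same exponential. Near the turning point, with $w=\lambda[G_*-G(k)]$ bounded,
$$S_\lambda(k)\sim C\lambda^{-5/6}e^{\lambda[G_*-G(p_0)]}\mathcal A(w),\qquad \mathcal A(w)=\frac{{\rm Ai}\big((3w/2)^{2/3}\big)}{{\rm Ai}(0)} . \tag{12}$$
Thus (11), and with it $x$, is a smooth function of $(\mu,k)$ on
$$\mathcal T=\{z\ge0,\ \ p_0\le k<\pi/2,\ \ G(k)+z<r_0\}.$$

We next show that this solution does not break. Since $I\ge1$, $I'\ge0$ and $S_\lambda'\ge1$, we have $t_k\ge1/(2\mu_0)$ and $t_z\ge0$. Set $E_\pm=t_k\pm\sqrt{\cos k}\,t_z$. Equation (10) gives
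$$(\partial_G+\partial_z)E_-=\sqrt{\cos k}\,\Big(\frac{n+1}{z}+\beta\Big)t_z .$$
The right side is nonnegative on $\mathcal T$ if $p_0\ge0$, and also if $z_0|\beta(p_0)|\le n+1$. We assume one of these conditions. Each line $G-z={\rm const}$, followed backward, ends on $z=0$ or on $k=p_0$, where $t_z=0$. Hence $E_+\ge E_-\ge1/(2\mu_0)$.

By (9), the Jacobian of $(\mu,k)\mapsto(x,t)$ is $-E_+E_-\ne0$, and $\mu_x=-t_k/(E_+E_-)<0$. A level curve of $t$ starting on $z=0$ has slope $-1<dG/dz\le0$ and runs until $r=r_0$. Since $x$ is strictly monotone along it, the map can be inverted at each such time. The result is a solution of (2), smooth up to the edge. Its gradients $P=c\,r_x$ and $Q=c\,s_x$ satisfy
$$P=-\frac{\sqrt{\cos k}}{E_+},\qquad Q=\frac{\sqrt{\cos k}}{E_-},\qquad 0\le-P\le Q\le2\mu_0 . \tag{13}$$
By local uniqueness, every regular flow coincides with it to the right of each characteristic $r={\rm const}<r_0$, and therefore to the right of $\mathcal C_+$.

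The edge quasi-momentum $k_e$ is determined by $t=t(0,k_e)$. If $r_0\le G_*$, the above asymptotics and monotone convergence show that $t(0,k)\to\infty$ as $G(k)\uparrow r_0$. The outer solution then exists for all times, and we set $T_*=\infty$. If $r_0>G_*$, the edge reaches $\pi/2$ at
$$T_*=\frac1{2\mu_0}\int_0^\infty S_\lambda(\pi/2)\,\varpi(\lambda)\,d\lambda<\infty , \tag{14}$$
so that $T_b\le T_*$.

Near $z=0$ the Jacobian is nonzero without any condition on $p_0$. Joining the two edge solutions to the classical interior solution shows that $T_b>0$ for all data (4).

### 3.2 Core

We return to $p_0\ge0$, and suppose that $\Delta\le0$ or that $\Delta$ is positive and small. Since $\sin k$ increases on $[0,\pi/2]$,
$$|\beta(k)|\,\big(G_*-|G(k)|\big)\le\frac{1}{2\cos^{3/2}k}\int_{|k|}^{\pi/2}\sin k'\sqrt{\cos k'}\,dk'=\frac13 . \tag{15}$$
In particular $z_0|\beta(p_0)|\le n+1$, so Section 3.1 also applies to the left outer region. That solution lasts at least until $T_*$. For $p_0=0$ this follows by symmetry, and for $p_0>0$ from $z_0-G(p_0)\le G_*$.

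Following Lax [7], we transport the gradients along characteristics. We have $Dr=-P$, $Ds=Q$ and $[D,c\partial_x]=\Omega\,c\partial_x$, where $\Omega=D\log(\rho c)$. Since $\rho c\propto z^{n+1}\sqrt{\cos k}$,
$$D_+P=\Omega P,\qquad D_-Q=\Omega Q,\qquad \Omega=-\frac12\Big(\frac{n+1}{z}-\beta\Big)P-\frac12\Big(\frac{n+1}{z}+\beta\Big)Q . \tag{16}$$
The $-$ characteristics enter the core through $\mathcal C_+$, where $0\le Q\le2\mu_0$ by (13). The $+$ characteristics enter through $\mathcal C_-$, where $0\le P\le2\mu_0$. Hence $P,Q\ge0$ in the core.

This has two consequences. First, $P+Q\geq0$, and so $k_x\ge0$, in the whole cloud. Second, $r\le r_0$ and $s\ge G(p_0)-z_0$ in the core, so that $z\le r_0-|G|$ there. By (15),
$$z|\beta|\le\frac13\Big(1+\frac{\Delta}{G_*-|G|}\Big)\qquad\text{in the core.} \tag{17}$$

We claim that $T_b<T_*$ is impossible if
$$z|\beta|\le n+1\quad\text{in the core, for all } t<T_b. \tag{18}$$
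Suppose that both hold. Then $k$ lies between its edge values, so it stays away from $\pm\pi/2$ and $\beta$ is bounded. By (18), $\Omega\le0$ in the core, and hence $P,Q\le2\mu_0$.

It remains to exclude a vacuum in the core. Since $D_+z=-Q$,
$$D_+\frac Pz=\Big(\Omega+\frac Qz\Big)\frac Pz\le\mu_0|\beta|\,\frac Pz ,$$
and the analogous inequality holds for $D_-(Q/z)$. On $\mathcal C_+$ the quantity $z\ge r_0-G(k_e)$ is bounded below up to time $T_b$, and likewise on $\mathcal C_-$. Thus $P/z$ and $Q/z$ are bounded in the core. So is $D\log z=-(P+Q)/(2z)$, and $z$ is bounded below.

The continuation criterion now applies away from the edges. Near the edges the explicit solutions extend beyond $T_b$. This contradicts the maximality of $T_b$ and proves the claim.

If $\Delta\le0$, then (17) implies (18), and $T_b=\infty$. To obtain the decay of the density, follow a particle trajectory $x(t)$. Equations (2) give
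$$\frac{d}{dt}\int_{x(t)}^{X_+}\rho k\,dx=\frac{\nu}{1+\nu}\,\rho^{1+\nu}\big|_{x(t)} .$$
The integral is bounded by $\pi/2$ times the total mass. The right side is nonincreasing in time because $k_x\ge0$. Hence $t\rho^{1+\nu}\le C$, which completes the proof of (a).

### 3.3 Critical Behaviour

Let $\Delta\downarrow0$. Inserting (12) in (14) gives
$$T_*\sim C\int_0^\infty\lambda^{n/2-5/6}e^{-\lambda\Delta}\,d\lambda\;\propto\;\Delta^{-\gamma},\qquad\gamma=\frac n2+\frac16 .$$

Put $b=1/(3n+2)$. By (17), condition (18) holds as long as $G_*-|G|\ge b\Delta$ in the core. As $k$ increases with $x$, this inequality can first fail only on $\mathcal C_\pm$. For $p_0=0$ the two curves are mirror images. For $p_0>0$ it cannot fail on $\mathcal C_-$, where $-G\le G_*+\Delta-2G(p_0)$.

Thus $T_b<T_*$ requires that $\mathcal C_+$ reach, before $T_b$, the state
$$z_1=(1+b)\Delta,\qquad G(k_1)=G_*-b\Delta .$$
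This state is a limit of outer states at the same instant. By Fatou's lemma, that instant is at least $T_1=t(z_1,k_1)$, as given by the integral (11). Hence $T_b\ge\min(T_*,T_1)$.

Substituting $\lambda=w/\Delta$ in (11) and using Fatou's lemma again,
$$\liminf_{\Delta\downarrow0}\frac{T_1}{T_*}\ge\big\langle I\big((1+b)w\big)\,\mathcal A(bw)\big\rangle>0, \tag{19}$$
where the average has the weight $w^{\gamma-1}e^{-w}/\Gamma(\gamma)$. This proves (b).

For $\alpha=2$ we have $n=2$, $\gamma=7/6$ and $b=1/8$. The Airy function is positive and convex on the positive axis, with $-{\rm Ai}'(0)/{\rm Ai}(0)<0.73$. Therefore $\mathcal A(w/8)\ge1-0.24\,w^{2/3}$. Moreover $\langle w^{2l}\rangle=(\gamma)_{2l}$, and Jensen's inequality gives $\langle w^{2l+2/3}\rangle\le(\gamma)_{2l}(\gamma+2l)^{2/3}$. Keeping four terms of the series for $I$, the average in (19) is at least
$$\sum_{l=0}^{3}\frac{(9/16)^{2l}\,(7/6)_{2l}}{l!\,(l+1)!}\Big[1-0.24\Big(2l+\frac76\Big)^{2/3}\Big].$$
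This sum exceeds $0.73+0.399\times0.48+0.278\times0.28+0.233\times0.10>1.02$. So $T_1>T_*$ for small $\Delta$, which proves (c).

## 4 Discrete Dynamics

In this Section we prove Result 2. We build a reference state which satisfies the lattice continuity equation exactly, and estimate the energy of $u$ relative to it.

The flow is now symmetric, with edge $X=X_+(t)\ge1$. We describe $x\ge0$, and extend densities evenly and phase differences oddly. Put $\delta=\epsilon^{1/3}$ and $\xi=x-X(t)$, and define the weights
$$\omega=\min\{1,|\xi|+\delta^2\},\qquad \kappa=\begin{cases}\epsilon/\omega,&\xi\le0,\\ \sqrt\omega,&\xi>0.\end{cases}$$
They satisfy $\epsilon/\omega\le\kappa$ and $\kappa^2\le\omega$, which we use repeatedly. With $D_X=\partial_t+\dot X\partial_x$, we write $f=O_*(g)$ if
$$|\omega^a\,\partial_x^aD_X^{a'}f|\le C_{aa'}\,g\qquad\text{for all }a,a'\ge0,$$
uniformly in $\epsilon$ and $t\le T$. In particular, a smooth function which is independent of $\epsilon$ and vanishes at the edge is $O_*(\omega)$ on bounded sets.

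### 4.1 Reference State

Let $q>0$ be the Hastings–McLeod solution of $q''=q^3-yq$ [11,16,17]. As $y\to+\infty$ it has an expansion $q\sim\sqrt y\,(1-\frac18y^{-3}+\dots)$ in powers of $y^{-3}$, which may be differentiated term by term. As $y\to-\infty$, the ratio $q/[\sqrt2\,{\rm Ai}(-y)]$ tends to 1 exponentially, with all derivatives. The equation for $q$ implies
$$M(y)\equiv\int_{-\infty}^yq^2=q'^2+yq^2-\frac12q^4=\frac12y^2+O(1/y)\quad(y\to+\infty). \tag{20}$$

The function $Y=(2\int_x^X\mu\,dx')^{1/2}$ is smooth up to the edge, with $Y_x<0$ and
$$\mu=-YY_x,\qquad \sin k=-Y_t/Y_x .$$
We extend $Y$ smoothly to small $\xi>0$ by a linear extension operator in the variable $\xi$ [18], and use these two formulas to extend $\mu$ and $k$. The second of Eqs. (2) then holds outside the cloud up to $O_*(\omega)$.

Define $\ell(t)\asymp\delta^2$ and a regularized mass to the right of $x$ by
$$\ell^3=\frac12\epsilon^2\cos k\,|Y_x|\Big|_{x=X},\qquad y=Y/\ell,\qquad m=\ell^2M(y). \tag{21}$$
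We modify $m$ in two places.

- Near the center, (20) gives $m-Y^2/2=O_*(\epsilon^2)$. We cut this difference off on $\frac14\le x\le\frac12$, so that $m=Y^2/2$ for $x\le\frac14$.
- Outside the cloud write $m=e^{-\Phi/\epsilon}$, and fix a small $\xi_0>0$. On $\xi_0\le\xi\le2\xi_0$, the function $\Phi$ converges smoothly, as $\epsilon\to0$, to $\xi^{3/2}$ times a smooth positive function. On this interval we interpolate, with a monotone cutoff in $\xi$, from $\Phi$ to the larger function $C_0\sqrt{\xi_0}\,\xi$. We keep the latter for $\xi\ge2\xi_0$. For $\xi\ge\xi_0$, the derivative $\Phi_x$ is then bounded below by a multiple of $\sqrt{\xi_0}$, and $-\Phi_t/\Phi_x=\dot X+O(\xi_0)$.

The amplitude $A>0$ and the phase difference $\phi$ are defined by
$$A(x)^2=\frac{m(x-\epsilon/2)-m(x+\epsilon/2)}{\epsilon},\qquad \sin\phi(x)=\frac{m_t(x)}{A(x-\epsilon/2)\,A(x+\epsilon/2)} .$$
We check below that the last quotient stays away from $\pm1$. Put $A_j=A(\epsilon j)$, $\phi_j=\phi(\epsilon j+\epsilon/2)$ and $U_j=A_je^{i\theta_j}$, with $\theta_0=0$ and $\nabla\theta_j=\phi_j$. Writing $U_j^*U_{j+1}=R_j+iJ_j$, we have exactly
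$$\epsilon\,\frac{d}{dt}A_j^2=J_{j-1}-J_j . \tag{22}$$

Consequently $U$ solves (6) with an additional term $-W_jU_j$ on the right, where $W_j$ is real. To compute it, define the real functions $B$, $v$ and $F$ by
$$B+iv=\frac1{2A(x)}\sum_\pm A(x\pm\epsilon)\,e^{i\phi(x\pm\epsilon/2)},\qquad F=\phi_t+\frac1\epsilon\Big[A^2-B\Big]_{x-\epsilon/2}^{x+\epsilon/2}.$$
Then $W_j=\epsilon\dot\theta_j+A_j^2-B(\epsilon j)$, and $\nabla W_j=\epsilon F_j$ with $F_j=F(\epsilon j+\epsilon/2)$. Also $v_j\equiv v(\epsilon j)=(J_j+J_{j-1})/(2A_j^2)$.

We now estimate these quantities for $\xi\le\xi_0$. The central cutoff contributes only $O_*(\epsilon^2)$. The asymptotics of $q$ give
$$\ell^{1/2}q'/q=O_*(\kappa),\qquad \ell(q^2-y)=O_*(\kappa^2),$$
while (20) and (21) give
$$-m_x=|Y_x|\,\ell q^2=\mu+|Y_x|\,\ell(q^2-y),\qquad -\frac{m_t}{m_x}=\sin k+\frac{\dot\ell}{|Y_x|}\Big(\frac{2q'^2}{q^2}+y-q^2\Big).$$
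Thus $\epsilon\partial_x\log(-m_x)=O_*(\kappa)$. The first-order terms cancel in the symmetric differences defining $A$, $\phi$ and $v$, so
$$A^2=-m_x\,[1+O_*(\kappa^2)],\qquad \phi=k+O_*(\kappa^2),\qquad v=\sin k+O_*(\kappa^2). \tag{23}$$
For $\xi_0$ small, $\phi$ is therefore well defined and stays away from $\pm\pi/2$.

Taylor expansion and the equation for $q$ also give
$$B=\cos\phi\,\Big(1+\frac{\epsilon^2A_{xx}}{2A}\Big)+O_*(\kappa^4+\epsilon\kappa),\qquad \frac{\epsilon^2A_{xx}}{A}=\frac{\epsilon^2Y_x^2}{\ell^2}(q^2-y)+O_*(\epsilon\kappa).$$
Both errors are $O_*(\kappa^2\omega)$. It follows that
$$A^2-B=\mu-\cos\phi+|Y_x|\,\ell(q^2-y)\Big[1-\frac{\epsilon^2\cos k\,|Y_x|}{2\ell^3}\Big]+O_*(\kappa^2\omega).$$
By the choice of $\ell$, the square bracket vanishes at the edge. So does $\sin k-\dot X$. Therefore
$$A^2-B=\mu-\cos k+\dot X(\phi-k)+O_*(\kappa^2\omega), \tag{24}$$
and
$$F=\big[k_t+(\mu-\cos k)_x\big]+D_X(\phi-k)+O_*(\kappa^2)=O_*(\kappa^2).$$

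For $\xi\ge\xi_0$ we have $\omega\asymp\kappa\asymp1$, and all derivatives of $\Phi$ are bounded. There
$$\frac{\epsilon A^2}{m}=2\sinh\frac{\Phi_x}{2}+O_*(\epsilon),\qquad \sin\phi=-\frac{\Phi_t}{2\sinh(\Phi_x/2)}+O_*(\epsilon).$$
Again $\phi$ stays away from $\pm\pi/2$, and $\phi,B,v,F$ are $O_*(1)$.

We have thus obtained, for all $x$,
$$\phi_t,\ \phi_x,\ v_x=O(1),\qquad \epsilon\partial_x\log A=O_*(\kappa),\qquad F=O_*(\kappa^2). \tag{25}$$
In particular $A_{j+1}\asymp A_j$ and $|J_j|\le CR_j\asymp A_j^2$. The same formulas show that, for any fixed large $L$,
$$A^2\asymp\omega\ \ \ (\xi\le2L\delta^2),\qquad -\epsilon\partial_x\log A\asymp\kappa\ \ \ (\xi\ge L\delta^2). \tag{26}$$
Hence $A^2\le C\delta^2e^{-\xi/(C\delta^2)}$ for $\xi\ge0$. This gives
$$\kappa A^2\le C\epsilon,\qquad \kappa^3A^2\le C\epsilon\,\omega,\qquad \sum_j\kappa^4\omega A^2\le C\delta^7 . \tag{27}$$
For instance, the interior part of the last sum is of order $\sum\epsilon^4/\omega^2\asymp\epsilon^3/\delta^2$.

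### 4.2 Relative Energy

Write $u_j=U_jf_j$, and put
$$g_j=\nabla f_j,\qquad h_j=|f_j|^2-1,\qquad \eta_j=A_j^2h_j=|u_j|^2-A_j^2,\qquad e_j=|u_j|-A_j .$$
The relative energy is
$$\mathcal E=\frac12\sum_jR_j|g_j|^2+\frac12\sum_j\eta_j^2 .$$
It is nonnegative because $\cos\phi>0$, even where the flow is supersonic. All the sums below converge absolutely, since $u$ and $A$ are square summable and $A_{j+1}\asymp A_j$.

We first show that
$$\sum_j\omega\,e_j^2\le C\mathcal E. \tag{28}$$
For $\xi\le2L\delta^2$ this follows from $A^2e^2\le\eta^2$ and (26). For the exterior we use the identity
$$\sum_jA_jA_{j+1}\big|\nabla(\zeta/A)_j\big|^2=\sum_j|\nabla\zeta_j|^2+\sum_j\frac{\nabla^2A_j}{A_j}|\zeta_j|^2 . \tag{29}$$
Take $\zeta=\chi e$, where $\chi$ rises from 0 to 1 on $L\delta^2\le\xi\le2L\delta^2$. Then $\zeta/A=\chi(|f|-1)$ and $|\nabla\chi|^2\le C\delta^2$, so the left side of (29) is at most $C\mathcal E$. On the support of $\chi$, (25) and (26) give
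$$\frac{\nabla^2A}{A}\ge\frac{\omega}{C}-\frac{C\kappa\epsilon}{\omega}\ge\omega\Big(\frac1C-CL^{-3/2}\Big),$$
with $C$ independent of $L$. Choosing $L$ large proves (28).

Since $|\eta|\le2A|e|+e^2$, the bounds (27) and (28) yield
$$|Z_j|\le C\omega\min(\kappa^2,\delta)\quad\Longrightarrow\quad\sum_j|Z_j\eta_j|\le C\delta^{7/2}\mathcal E^{1/2}+C\delta\,\mathcal E . \tag{30}$$

We can now estimate the initial energy. At $t=0$ the quantities $k$, $\dot X$, $Y_t$ and $\dot\ell$ vanish. Hence $m_t=0$ and $U=A$. By (29) with $\zeta=u$, and because $u$ minimizes (7),
$$0\ge\mathcal H(u)-\mathcal H(A)=\mathcal E(0)+\sum_jZ_j\eta_j,\qquad Z=A^2-B+1+\mu_0(x^2-1).$$

For $\xi\le\delta$, Eq. (24) gives $Z=O(\kappa^2\omega)$, so (30) applies to this part of the sum. For $\xi>\delta$ we have $-C\le Z\le Cx^2$, and $\sum x^2A^2$ over this region is smaller than any power of $\epsilon$.

The same is true of $\sum u^2$ over this region. Indeed, the Euler–Lagrange equation is $\nabla^2u=2[\mu_0(x^2-1)+u^2]u$. By the maximum principle, $u^2\le\mu_0$, and for $\xi\ge\delta/2$ the state decays at a rate of at least order $\sqrt\delta$ per site. We conclude that
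$$\mathcal E(0)\le C\delta^7 . \tag{31}$$

### 4.3 Stability of the Expansion

Subtracting the equations for $u$ and $U$ gives
$$i\epsilon A_j^2\dot f_j=\frac{\partial\mathcal E}{\partial f_j^*}-\frac i2\,(J_jg_j+J_{j-1}g_{j-1})+W_jA_j^2f_j ,$$
where $\partial\mathcal E/\partial f_j^*=-\frac12(R_jg_j-R_{j-1}g_{j-1})+A_j^2\eta_jf_j$. This first term does not contribute to $\dot{\mathcal E}$. For the others, and for the explicit time dependence, we sum by parts and use (22) together with
$$2\,{\rm Re}(f_j^*g_j)=\nabla h_j-|g_j|^2,\qquad 2\,{\rm Re}(f_{j+1}^*g_j)=\nabla h_j+|g_j|^2,$$
and $2h_jh_{j+1}=h_j^2+h_{j+1}^2-(\nabla h_j)^2$. With $\Pi(a)=a(3-a^2)/2$, the result is the exact identity
$$\begin{aligned}
\dot{\mathcal E}={}&-\frac12\sum R_j|g_j|^2\Big(\dot\phi_j\tan\phi_j+\frac{\nabla v_j}{\epsilon}\Big)+\frac1{2\epsilon}\sum A_{j-1}A_{j+1}\sin(\phi_{j-1}-\phi_j)\,{\rm Re}(g_j^*g_{j-1})\\
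&+\frac1{2\epsilon}\sum\eta_j^2\Big[\Pi\Big(\frac{A_{j-1}}{A_j}\Big)\sin\phi_{j-1}-\Pi\Big(\frac{A_{j+1}}{A_j}\Big)\sin\phi_j\Big]\\
&-\frac1{4\epsilon}\sum J_j\,\nabla(A^2)_j\,(\nabla h_j)^2-\frac1{2\epsilon}\sum J_j|g_j|^2\,\nabla\eta_j\\
&-\sum R_jF_j\,{\rm Im}(f_j^*g_j).
\end{aligned} \tag{32}$$
The first and last lines come from the gradient part of $\mathcal E$, and the other two from $\frac12\sum\eta^2$. We estimate the four lines in turn.

The first line is $O(\mathcal E)$ by (25).

In the second line, put $l_\pm=\log(A_{j\pm1}/A_j)$. Then $l_\pm=O(\kappa)$ and $l_++l_-=O(\kappa\epsilon/\omega)$. As $\Pi(e^l)=1-\frac32l^2+O(l^3)$, the square bracket is $O(\epsilon+\kappa^3)$. Inside the cloud $\kappa^3\le\epsilon$. Outside we use $e^2\le|\eta|\le\sqrt{2\mathcal E}$, which gives
$$\eta^2\le8A^2e^2+2e^4\le C\,(A^2+\mathcal E^{1/2})\,e^2 .$$
By (27) and (28), this line is $O(\mathcal E+\epsilon^{-1}\mathcal E^{3/2})$.

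The third line obeys the same bound. For its second sum this is immediate. For its first sum, use
$$|\nabla(A^2)_j|\,(\nabla h_j)^2\le C\kappa\,(|u_j|^2+|u_{j+1}|^2)\,|g_j|^2\le C(\epsilon+\mathcal E^{1/2})\,|g_j|^2 .$$

The last line is too large to be estimated directly, and we integrate it by parts in time. With a smooth cutoff in $\xi/\delta$, split $F=F^{\rm in}+F^{\rm out}$, where $F^{\rm out}=0$ for $\xi\le\delta$ and $F^{\rm in}=0$ for $\xi\ge2\delta$. Both parts are $O_*(\kappa^2)$. By the Cauchy–Schwarz inequality, (28) and the decay of $A$, the part $F^{\rm out}$ contributes $O(\mathcal E+\delta^7)$.

Define $V_j$ by $V_0=0$ and $\nabla V_j=\epsilon F_j^{\rm in}$. The current of $u$ differs from $J_j$ by
$${\rm Im}(u_j^*u_{j+1})-J_j=R_j\,{\rm Im}(f_j^*g_j)+\frac12J_j\big(h_j+h_{j+1}-|g_j|^2\big).$$
The continuity equations for $u$ and $U$ therefore give
$$\frac d{dt}\sum V_j\eta_j=\sum R_jF_j^{\rm in}\,{\rm Im}(f_j^*g_j)-\frac12\sum J_jF_j^{\rm in}|g_j|^2+\sum\tilde V_j\eta_j , \tag{33}$$
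where
$$\tilde V_j=\dot V_j+\frac{J_jF_j^{\rm in}+J_{j-1}F^{\rm in}_{j-1}}{2A_j^2}.$$
The first sum on the right of (33) cancels the contribution of $F^{\rm in}$ to (32). The second is $O(\mathcal E)$.

We check that $V$ and $\tilde V$ both satisfy the hypothesis of (30). For $V$ this follows from
$$\int_0^{\min(x,\,X+2\delta)}\kappa^2\,dx'\le C\omega\min(\kappa^2,\delta).$$
In $\dot V_j$ write $\partial_t=D_X-\dot X\partial_x$ and apply the midpoint rule. Both $D_XF^{\rm in}$ and $\epsilon^2\partial_x^3F^{\rm in}$ are $O(\kappa^2)$, and $F^{\rm in}(0)=0$. Hence
$$\dot V_j=-\dot XF^{\rm in}(\epsilon j)+O\big(\omega\min(\kappa^2,\delta)\big).$$
The second term of $\tilde V_j$ vanishes for $\xi>2\delta+\epsilon$. Elsewhere it equals $v_jF^{\rm in}(\epsilon j)+O(\kappa^2\omega)$, because $(J_j-J_{j-1})/A_j^2=O(\kappa)$. Since $v_j-\dot X=O(\omega)$ by (23), the leading terms cancel, as required.

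Now set $\tilde{\mathcal E}=\mathcal E+\sum V_j\eta_j+C_1\delta^7$. By (30), $\tilde{\mathcal E}\asymp\mathcal E+\delta^7$ when $C_1$ is large. Adding (32) and (33) gives
$$\frac{d\tilde{\mathcal E}}{dt}\le C\tilde{\mathcal E}\,\Big(1+\frac{\tilde{\mathcal E}^{1/2}}{\epsilon}\Big).$$
By (31), $\tilde{\mathcal E}(0)\le C\epsilon^{7/3}\ll\epsilon^2$. Gronwall's inequality and a continuity argument give, for small $\epsilon$,
$$\mathcal E(t)\le C\epsilon^{7/3},\qquad0\le t\le T .$$

Both $\eta_j$ and
$$u_j^*u_{j+1}-U_j^*U_{j+1}=(R_j+iJ_j)(h_j+f_j^*g_j)$$
are $O(\mathcal E^{1/2})$. The function $q^2-\max(y,0)$ is bounded. Together with (23) and the decay of $A$, this shows that $A_j^2$ and $U_j^*U_{j+1}$ differ from their hydrodynamic values by $O(\delta^2)$. This proves (8).

## 5 Comparison with the Variational Picture

For $\mu_0\le\mu_*$, Results 1 and 2 together give
$$\lim_{t\to\infty}\ \lim_{\sigma\to\infty}\ \frac{\max_j|\psi_j(\tau=\sigma t)|^2}{\max_j|\psi_j(0)|^2}=0 .$$
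The diffusive regime of [1] thus exists in the DNLS equation itself for $\Lambda$ proportional to $\sigma$, with the limits taken in this order. The sound velocity vanishes at the edges while the flow velocity does not. The resulting violation of the Landau criterion does not spoil the expansion on this time scale.

Slightly above $\mu_*$, the phase differences of the lattice solution near the edge come arbitrarily close to $\pi/2$, the threshold of the modulational instability, as $t\to T_*$. As $\Delta\downarrow0$, the edge passes any fixed $k<\pi/2$ within a bounded time, so $X_+(T_*)\sim T_*$. The width reached at the breakdown therefore diverges as $(\Lambda-\Lambda_*)^{-7/6}$. The variational limiting width diverges instead as $(\Lambda-\Lambda_c)^{-1}$. The dependence on the initial quasi-momentum is also different: near $p_0=\pi/2$, Eq. (5) gives $\mu_*\simeq(\alpha/18)\cos^3p_0$, whereas the variational threshold is linear in $\cos p_0$.

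The obstruction above $\mu_*$ does not depend on the shape of the packet. In any classical solution of (2) with $|k|<\pi/2$, the characteristic leaving the peak carries $r=r_0$. Along it $z>\Delta$, so the cloud cannot dilute. For the Gaussian of [1] at rest, with squared width $\Gamma_0$, this rules out a smooth and modulationally stable hydrodynamic spreading as soon as $\Lambda>0.45\sqrt{\Gamma_0}$. The variational threshold is $2\sqrt{\pi\Gamma_0}\simeq3.54\sqrt{\Gamma_0}$. The absence of wave breaking below $\mu_*$ has been proved here only for the Thomas–Fermi profile.
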